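# Kolmogorov Norms versus Metric Entropy: Marshall's Inequality and Kiefer–Wolfowitz Theorems for Log-Concave and Convex Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate how well the log-concave maximum likelihood estimator on the line recovers a distribution function, and we show how to answer this question without smoothness assumptions. To this end, we compare the estimator with the raw data in the Kolmogorov norm and count the modes of the likelihood ratio between points of contact. This yields a Marshall inequality for *every* log-concave density, a uniform deviation bound at rate $n^{-1/2}$, and an oracle inequality in total variation without logarithmic factors. We then prove two Kiefer–Wolfowitz theorems that Wellner listed as open. The fitted and empirical distribution functions differ by $o_P(n^{-1/2})$ if and only if the density is strictly log-concave. Under a curvature condition, their distance on the whole line has exact order $(\log n/n)^{3/5}$. The same exact order is obtained for the maximum likelihood estimator of a convex decreasing density.

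AMS subject classification: Primary 62G07, 62G20; secondary 62G30

## 1 Introduction

Marshall's inequality [15] makes precise the idea that a correct shape constraint does no harm. Let $X_1,\dots,X_n$ be independent observations with density $f$ and distribution function $F$, and let $F_n$ be their empirical distribution function. Write $d_K(F,G)=\sup_x|F(x)-G(x)|$ for the *Kolmogorov distance*. If $f$ is decreasing on $[0,\infty)$ and $\hat F$ is the distribution function of the maximum likelihood estimator (MLE) under this constraint, then
$$d_K(\hat F,F)\le d_K(F_n,F).$$
Kiefer and Wolfowitz [12] showed that, under a curvature assumption, $d_K(\hat F,F_n)$ is even of order $n^{-2/3}$ up to a logarithmic factor. Thus $\hat F$ inherits the first order asymptotics of $F_n$. Both results rely on $\hat F$ being the least concave majorant of $F_n$.

We consider the *log-concave* MLE $\hat f$, for which no such formula exists. It converges at the minimax rate $n^{-2/5}$ in the Hellinger distance [8, 14]. To our knowledge, this has also been the best bound on $d_K(\hat F,F)$ valid for all log-concave densities.

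Several partial results go further. Dümbgen and Rufibach [9] proved a local Kiefer–Wolfowitz theorem, on compact subintervals of the support and under smoothness and curvature assumptions. Kim, Guntuboyina and Samworth [13] proved a Marshall inequality for exponential tilts of concave densities, with a factor that grows with the tilt and the range of the data. For convex decreasing densities, both theorems are known for the least squares estimator [1, 10], whereas [10] gives only a one-sided Marshall inequality for the MLE. In [2, Section 5], Wellner names as missing a Kiefer–Wolfowitz theorem for the convex MLE and one for the log-concave MLE on the line.

The question behind this article is therefore: *Is the maximum likelihood distribution function as accurate as the empirical one, and when are the two asymptotically the same?* We confine ourselves to dimension one. The multivariate problem, which Wellner also mentions, is not treated.

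**Marshall's inequality and inference.** Theorem 1 bounds the error of $\hat F$ deterministically by that of $F_n$, plus a term that gives extra weight to the tails. Some such term is necessary. Using this, Theorem 2 shows that there are absolute constants $c,C>0$ with
$$\mathbb P\big(\sqrt n\,d_K(\hat F,F)>t\big)\le Ce^{-ct^2}\tag{1}$$
for all log-concave $f$, all $n\ge2$ and all $t>0$. Up to constants, the MLE thus obeys the Dvoretzky–Kiefer–Wolfowitz inequality.

**Kolmogorov norms vs. metric entropy.** Let $s_k(f)$ be the total variation distance from $f$ to the densities with $k$ log-affine pieces. Corollary 1 asserts that
$$\mathbb E\,d_{TV}(\hat f,f)\le\inf_k\Big\{2s_k(f)+C\sqrt{k/n}\Big\}.$$
For densities with $k$ pieces, the entropy bounds of [13] give $\sqrt{k/n}\,\log^{5/8}(en/k)$. We remove the logarithm. Inequalities of this form were known for the monotone MLE [5] and for minimum distance and related estimators [3, 6].

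**Kiefer–Wolfowitz theorems.** Theorem 3 asserts that $\sqrt n\,d_K(\hat F,F_n)\to0$ in probability exactly when $\log f$ is strictly concave on its support. If $-(\log f)''\ge\kappa f^2$ for some $\kappa>0$, then Theorem 4 gives
$$d_K(\hat F,F_n)=O\big((\log n/n)^{3/5}\big)\quad\text{almost surely}.\tag{2}$$
This covers the normal, logistic and Gumbel laws, and gamma laws with shape greater than one. Theorem 6 proves (2) for the convex MLE when $f''\ge\kappa f^3$. By Theorem 5, neither the exponent nor the logarithm can be improved.

**Contact points and modes.** Our approach has parallels with the work of Bauer, Munk, Sieling and Wardetzky [4] on mode hunting. They compare unsmoothed data with simple functions in the Kolmogorov norm, and they measure complexity by distances to model classes, which they call *metric signatures*. They also show that the points where a taut string touches its tube force modes upon every other function in the tube.

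Our argument runs in the opposite direction. The graph of $\hat F$ meets that of $F_n$ at every knot. Between two knots, $f/\hat f$ has a single mode, and this lack of modes forces $\hat F$ to stay close to $F$. Local signatures then limit how far apart the knots can be.

Arguing between consecutive knots with integrated inequalities goes back to [10], and passing to total variation by counting sign changes appears in [6, 13]. The new step is to test against ramps that are normalized by the true density, and to show that such ramps can be large only in its tails.

## 2 Norms and signatures

Throughout, $n\ge2$ and $\lambda_n=(\log n)/n$. The measures belonging to $F,F_n,\hat F$ are $P,P_n,\hat P$, and $\mu_n=P_n-P$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

**Kolmogorov norms.** We use the following localized form of the interval norms of [6, 7].

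**Definition 1** (Kolmogorov norm of order $k$). For a finite signed measure $\mu$ and a Borel set $T\subset\mathbb R$, let
$$\|\mu\|_{k,T}=\sup\{|\mu(A)|:A\subset T\text{ is a union of at most }k\text{ intervals}\},$$
and let $\|\mu\|_k=\|\mu\|_{k,\mathbb R}$. Intervals may be unbounded or degenerate.

Clearly $\|\mu\|_{2k,T}\le2\|\mu\|_{k,T}$. For a difference of probability measures, $\|\cdot\|_1$ lies between $d_K$ and $2d_K$. To account for the tails, put
$$T_q=\{x:\min(F(x),1-F(x))\le q\},\qquad\Omega_k(p)=\int_0^p\|\mu_n\|_{k,T_q}\,\frac{dq}q .$$

**Lemma 1** (Size of the noise). *Let $f$ be any density.*

*(i) For all $k$, $T$ and $p\le1$,*
$$\mathbb E\|\mu_n\|_{k,T}\le C\sqrt{kP(T)/n}\qquad\text{and}\qquad\mathbb E\,\Omega_k(p)\le C\sqrt{kp/n}.$$

*(ii) There is an event $E_n$ of probability at least $1-3n^{-3}$ on which, for all intervals $I$ and all $p\le1$,*
$$-C\sqrt{P(I)\lambda_n}\le\mu_n(I)\le C\big(\sqrt{P(I)\lambda_n}+\lambda_n\big),\tag{3}$$
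$$\Omega_1(p)\le C\big(\sqrt{p\lambda_n}+\lambda_n\log n\big).\tag{4}$$

*Proof.* (i) Unions of $k$ intervals have Vapnik–Chervonenkis dimension $2k$. Hence, for any law $Q$, the empirical measure $Q_N$ of $N$ observations satisfies $\mathbb E\|Q_N-Q\|_k\le C\sqrt{k/N}$; see [7, Chapters 3 and 4]. Take $Q=P(\cdot\mid T)$ and condition on $N=nP_n(T)$. For $A\subset T$,
$$\mu_n(A)=\tfrac Nn(Q_N-Q)(A)+\mu_n(T)Q(A).$$
Since $\mathbb E\sqrt N\le\sqrt{nP(T)}$ and $\mathbb E|\mu_n(T)|\le\sqrt{P(T)/n}$, the first bound follows. The second follows from $P(T_q)\le2q$.

(ii) Apply Bernstein's inequality to the at most $n^2$ intervals whose endpoints are quantiles of order $j/n$. Up to null sets, every interval lies between two of these, the inner one possibly empty, whose masses differ from its own by at most $2/n$. Thus, with probability at least $1-n^{-3}$,
$$|\mu_n(I)|\le C\big(\sqrt{P(I)\lambda_n}+\lambda_n\big)\quad\text{for all }I.$$
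This gives (3), where for $P(I)<\lambda_n$ the lower bound follows from $\mu_n(I)\ge-P(I)$.

With probability at least $1-2n^{-3}$, the set $T_{n^{-4}}$ contains no observation. On both events,
$$\|\mu_n\|_{1,T_q}\le C\big(\sqrt{q\lambda_n}+\lambda_n\mathbf 1\{q>n^{-4}\}\big),$$
and integration gives (4). ∎

**Metric signatures.** We describe $f$ by its distances to simple functions, called signatures following [4].

**Definition 2** (Global and local signatures). Let $\mathcal G_k$ be the set of densities $g$ for which $\mathbb R$ splits into at most $k$ intervals, on each of which $g$ is log-affine or zero. For a compact interval $J$, define
$$s_k(f)=\inf_{g\in\mathcal G_k}d_{TV}(f,g),$$
$$e(J)=\inf_{\log g\text{ affine}}\int_J|f-g|,\qquad e_{\rm lin}(J)=\inf_{g\text{ affine}}\int_J|f-g|.$$

We also use Chebyshev's association inequality: two functions that are monotone in the same direction have nonnegative covariance under any probability measure.

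## 3 Contact points and modes

In this section $f=e^\varphi$ is log-concave, and $X_1,\dots,X_n$ are *arbitrary* distinct points in the interior of its support. The MLE $\hat f=e^{\hat\varphi}$ maximizes $\sum_i\log g(X_i)$ over all log-concave densities $g$. Our goal is the following deterministic statement.

**Theorem 1** (Marshall's inequality). *For every $k\ge1$,*
$$\|\hat P-P\|_k\le26\,\|P_n-P\|_k+20\,\Omega_k(1).$$

We begin with the known characterization of the estimator.

**Lemma 2** (Dümbgen and Rufibach [9, Theorems 2.1 and 2.4]). *The MLE vanishes outside $[\min X_i,\max X_i]$. On this interval $\hat\varphi$ is continuous and piecewise affine, with changes of slope only at observations. Call these points and the two endpoints knots. Then*
$$H(t)=\int_{-\infty}^t(F_n-\hat F)\ge0$$
*for all $t$, with equality at every knot.*

We call the closed interval between two consecutive knots a *cell*. At a knot $\tau$, the function $H$ is minimal, so $F_n(\tau-)\le\hat F(\tau)\le F_n(\tau)$. Consequently, for knots $a<b$,
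$$P_n(a,b)\le\hat P[a,b]\le P_n[a,b].\tag{5}$$

Let $r$ lie in a cell $[a,b]$. From $H(a)=0\le H(r)$ and $\hat F(a)\ge F_n(a-)$ we get $\int_a^r(\hat F-\hat F(a))\le\int_a^r(F_n-F_n(a-))$. This inequality and its mirror image read
$$\int_{[a,r]}(r-x)\,d\hat P\le\int_{[a,r]}(r-x)\,dP_n,\qquad\int_{[r,b]}(x-r)\,d\hat P\le\int_{[r,b]}(x-r)\,dP_n.\tag{6}$$

**Definition 3** (Ramps). Let $I=[u,v]$ with $P(I)>0$. The *ramps* $h_I^-$ and $h_I^+$ are the multiples of $(v-x)\mathbf 1_I(x)$ and $(x-u)\mathbf 1_I(x)$ that satisfy $\int h_I^\pm\,dP=P(I)$. The ramps of a degenerate interval are zero.

**Lemma 3** (One mode per cell). *For every cell $J=[a,b]$ there are $a\le r\le s\le b$ such that*
$$\int_J(\hat f-f)_+\le\int h^-_{[a,r]}\,d\mu_n+\int h^+_{[s,b]}\,d\mu_n.$$

*Proof.* On $J$, the ratio $\rho=\hat f/f$ is continuous and log-convex. It is therefore nonincreasing to the left of a minimizer $x_0$ and nondecreasing to its right. Hence there are $r\le x_0\le s$ such that $\{\rho>1\}\cap J$ agrees with $[a,r]\cup[s,b]$ up to finitely many points. Thus
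$$\int_J(\hat f-f)_+=(\hat P-P)[a,r]+(\hat P-P)[s,b].$$
Suppose that $I=[a,r]$ is nondegenerate. Both $\rho$ and $h_I^-$ are nonincreasing on $I$, and $h_I^-$ has mean one under $P(\cdot\mid I)$. By the association inequality and (6),
$$\hat P(I)=\int_I\rho\,dP\le\int h_I^-\rho\,dP=\int h_I^-\,d\hat P\le\int h_I^-\,dP_n.$$
Now subtract $P(I)=\int h_I^-\,dP$. The interval $[s,b]$ is treated symmetrically. ∎

Ramps can be arbitrarily high, so the Kolmogorov norm alone does not control them. However, they are high only where $P$ has little mass.

**Lemma 4** (High ramps lie in the tails). *If $P(I)\le p$ and $z\ge6$, then*
$$\{h_I^\pm>z\}\subset T_q\qquad\text{for }q=p\,e^{-(z-6)/5}.$$

*Proof.* By symmetry, consider $h_I^-(x)=(v-x)/m$ on $I=[u,v]$. The function
$$g(z)=m\,f(v-mz)/P(I)$$
is log-concave on $[0,\infty)$. With $\Lambda=(v-u)/m$ we have
$$\int_0^\Lambda g(z)\,dz=\int_0^\Lambda z\,g(z)\,dz=1.$$
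If $\Lambda\le6$, the level set in question is empty. So assume $\Lambda>6$.

Markov's inequality gives $\int_0^2g\ge1/2$, so $g(z_1)\ge1/4$ for some $z_1\in[0,2]$. By log-concavity, $g\ge\min(1/4,g(6))$ on $[2,6]$. Since $\int_2^6z\,dz=16$, it follows that $g(6)\le1/16$.

Thus $\log g$ drops by at least $\log4$ on $[z_1,6]$. As $(\log4)/6>1/5$, concavity gives $g(z)\le\frac1{16}e^{-(z-6)/5}$ for all $z\ge6$, including $z>\Lambda$. If $h_I^-(x)>z$, then
$$F(x)\le F(v-mz)=P(I)\int_z^\infty g\le p\,e^{-(z-6)/5}.\qquad∎$$

**Lemma 5** (Local Marshall inequality). *Let $W$ be a union of at most $k$ cells, each of $P$-mass at most $p$. Then*
$$\int_W(\hat f-f)_+\le12\,\|\mu_n\|_{k,W}+10\,\Omega_k(p).\tag{7}$$
*Moreover, every cell $J$ satisfies*
$$\max\Big\{e(J),\ \sup_J|\hat F-F_n|\Big\}\le27\,\|\mu_n\|_{1,J}+20\,\Omega_1(P(J)).\tag{8}$$

*Proof.* Let $h$ be the sum of the ramps $h^-$ that Lemma 3 assigns to the cells of $W$. The ramp of a cell $[a,b]$ vanishes outside $[a,b)$, so no two of them are positive at the same point. Hence $\{h>z\}$ is a union of at most $k$ intervals in $W$. By Lemma 4 and the substitution $q=pe^{-(z-6)/5}$,
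$$\int h\,d\mu_n=\int_0^\infty\mu_n\{h>z\}\,dz\le6\,\|\mu_n\|_{k,W}+5\,\Omega_k(p).$$
The same holds for the ramps $h^+$, which proves (7).

Now let $J=[a,b]$ be a cell. By (5), $(\hat P-P)(J)\ge-\|\mu_n\|_{1,J}$. Since $\hat f$ is log-affine on $J$,
$$e(J)\le\int_J|\hat f-f|=2\int_J(\hat f-f)_+-(\hat P-P)(J)\le25\,\|\mu_n\|_{1,J}+20\,\Omega_1(P(J)).$$
For $x\in J$,
$$\hat F(x)-F_n(x)=\big(\hat F(a)-F_n(a)\big)+(\hat P-P)(a,x]-\mu_n(a,x].$$
The first term is at most $1/n=\mu_n\{a\}$ in absolute value. So the first and third terms are each bounded by $\|\mu_n\|_{1,J}$, and (8) follows. ∎

*Proof of Theorem 1.* Let $A$ be a union of at most $k$ intervals. Since $\hat P-P$ has total mass zero, it suffices to bound $(\hat P-P)(B)$ from above for $B=A$ and $B=\mathbb R\setminus A$. Either set has at most $2k$ boundary points and at most $2k$ components.

Let $B'$ be the union of the cells whose interior lies in $B$. Let $W$ be the union of the at most $2k$ cells whose interior contains a boundary point of $B$. Since $\hat f$ vanishes outside the cells,
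$$(\hat P-P)(B)\le(\hat P-P)(B')+\int_W(\hat f-f)_+.$$
The set $B'$ consists of at most $2k$ disjoint closed intervals with knots as endpoints. Hence (5) bounds the first term by $\|\mu_n\|_{2k}$. Together with (7),
$$(\hat P-P)(B)\le13\,\|\mu_n\|_{2k}+10\,\Omega_{2k}(1)\le26\,\|\mu_n\|_k+20\,\Omega_k(1).\qquad∎$$

*Remark* (Necessity of a tail term). No inequality $d_K(\hat F,F)\le C\,d_K(F_n,F)$ holds for all data, even if $F$ is standard normal. Sending one observation to infinity changes $F_n$ by at most $1/n$. But $H(\max X_i)=0$ says that the mean of $\hat P$ equals the sample mean, which diverges. Log-concave laws within Kolmogorov distance $1/10$ of $F$ have uniformly exponential tails, and hence bounded means.

## 4 Statistical perspective

From now on the observations are independent with density $f$. If $f$ is log-concave, the assumptions of Section 3 hold almost surely.

### 4.1 Deviation bounds and adaptation

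The law of the right hand side of Theorem 1 does not depend on $f$. This leads to bounds that are uniform over the whole model.

**Theorem 2.** *For every log-concave $f$, all $k\ge1$ and all $t>0$,*
$$\mathbb E\|\hat P-P\|_k\le C\sqrt{k/n}\qquad\text{and}\qquad\mathbb P\Big(\|\hat P-P\|_k>C\sqrt{k/n}+t\Big)\le e^{-cnt^2}.$$
*In particular, (1) holds.*

*Proof.* Let $Z=26\|\mu_n\|_k+20\Omega_k(1)$. By Lemma 1(i), $\mathbb EZ\le C\sqrt{k/n}$, so Theorem 1 gives the first claim.

Replacing $X_i$ by $X_i'$ changes $\|\mu_n\|_{k,T}$ by at most $(\mathbf 1_T(X_i)+\mathbf 1_T(X_i'))/n$. Hence it changes $Z$ by at most $(\xi(X_i)+\xi(X_i'))/n$, where
$$\xi(x)=26-20\log\min(F(x),1-F(x)).$$
The variable $\xi(X_i)$ is a constant plus $20$ times a standard exponential variable.

Let $D_i$ be the increments of the Doob martingale of $nZ$. Then $|D_i|\le Y_i:=\xi(X_i)+\mathbb E\xi(X_i)$. For $0\le\theta\le1/40$,
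$$\mathbb E\big[e^{\theta D_i}\mid X_1,\dots,X_{i-1}\big]\le1+\theta^2\,\mathbb E\big[Y_i^2e^{Y_i/40}\big]\le e^{C_0\theta^2}$$
with an absolute constant $C_0\ge20$. For $t\le1$, the choice $\theta=t/(2C_0)$ gives
$$\mathbb P(Z>\mathbb EZ+t)\le e^{-nt^2/(4C_0)}.$$
For $t>1$ the claim is trivial, since $\|\hat P-P\|_k\le1$. ∎

**Corollary 1** (Adaptation without logarithms). *For every log-concave $f$,*
$$\mathbb E\,d_{TV}(\hat f,f)\le\inf_{k\ge1}\Big\{2s_k(f)+C\sqrt{k/n}\Big\}.$$

*Proof.* Let $g\in\mathcal G_k$ and $A=\{\hat f>g\}$. Since $\hat\varphi$ is concave, $A$ meets each piece of $g$ in an interval. Therefore
$$d_{TV}(\hat f,g)=\int_A(\hat f-g)\le\|\hat P-P\|_k+d_{TV}(f,g).$$
Now apply the triangle inequality and Theorem 2. ∎

For instance, the MLE estimates the exponential and Laplace densities at the parametric rate $n^{-1/2}$ in total variation.

### 4.2 Kiefer–Wolfowitz theorems

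Inequality (8) can be used twice. Through the local signature, it limits the mass of a cell. Once that mass is small, it shows that $\hat F$ is close to $F_n$. Notice that $\hat F=F_n$ outside the cells.

**Theorem 3.** *Let $f=e^\varphi$ be log-concave. Then $\sqrt n\,d_K(\hat F,F_n)\to0$ in probability if and only if $\varphi$ is not affine on any nondegenerate interval of the support.*

*Proof.* Suppose that $\varphi$ is nowhere affine. Then $e(J)>0$ for every nondegenerate compact interval $J$ in the interior of the support. Otherwise a sequence of affine functions would converge to $\varphi$ almost everywhere on $J$, and $\varphi$ would be affine there.

Fix $\varepsilon\in(0,1)$. Using a grid of quantiles, choose finitely many such intervals so that every interval of mass greater than $\varepsilon$ contains one of them. Then $e(J)$ is bounded below, uniformly over all $J$ with $P(J)>\varepsilon$.

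By (8) and Lemma 1(i), the maximum of $e(J)$ over all cells tends to zero in probability. Hence, with probability tending to one, all cells have mass at most $\varepsilon$. In that case (8) gives
$$\sqrt n\,d_K(\hat F,F_n)\le27\sup_{P(I)\le\varepsilon}\sqrt n\,|\mu_n(I)|+20\sqrt n\,\Omega_1(\varepsilon).$$
The second term has expectation at most $C\sqrt\varepsilon$. The first tends to zero in probability as $n\to\infty$ and then $\varepsilon\to0$, by asymptotic equicontinuity of the uniform empirical process [17].

For the converse, let $I_1,I_2,I_3$ be consecutive disjoint intervals of equal length. If $Q$ has a log-concave density, then $x\mapsto Q(I_2+x)$ is log-concave [16], so
$$\Gamma(Q):=Q(I_1)Q(I_3)-Q(I_2)^2\le0.\tag{9}$$
If $\varphi$ is affine on the union of the three intervals, then $\Gamma(P)=0$. By the delta method, $\sqrt n\,\Gamma(P_n)$ has a centered normal limit. Its variance is that of
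$$P(I_3)\mathbf 1_{I_1}+P(I_1)\mathbf 1_{I_3}-2P(I_2)\mathbf 1_{I_2}$$
under $P$, which is positive. Since
$$\Gamma(P_n)\le\Gamma(P_n)-\Gamma(\hat P)\le8\,d_K(\hat F,F_n),$$
the sequence $\sqrt n\,d_K(\hat F,F_n)$ does not tend to zero in probability. ∎

For strictly log-concave $f$, it follows that $\sqrt n(\hat F-F)$ converges weakly, in the sup norm on $\mathbb R$, to the same Brownian bridge as $\sqrt n(F_n-F)$. We now quantify the difference.

**Theorem 4.** *Let $f=e^\varphi$ be log-concave. Suppose that, for some $\kappa>0$,*
$$-\varphi''\ge\kappa f^2\tag{10}$$
*as measures on the interior of the support. Then there is a constant $C_\kappa$, depending only on $\kappa$, such that*
$$\mathbb P\big(d_K(\hat F,F_n)>C_\kappa\lambda_n^{3/5}\big)\le3n^{-3}.$$
*In particular, (2) holds.*

The proof rests on a lower bound for local signatures.

**Lemma 6.** *Under (10), every compact interval $J$ in the interior of the support satisfies $e(J)\ge c_\kappa P(J)^3$.*

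*Proof.* Let $p=P(J)>0$, and let $J'$ be the middle third of $J$ with respect to $P$. The function $f\circ F^{-1}$ is nonnegative, and it is concave because its derivative is $\varphi'\circ F^{-1}$. Hence $y\le f\le2y$ on $J'$, where $y=\min_{J'}f$. Thus $h=|J'|/3$ satisfies $hy\ge p/18$.

Let $g$ be log-affine, and let $x$ lie in the first subinterval of $J'$ of length $h$. By (10), the second difference of $\varphi-\log g$ at $x,x+h,x+2h$ is at most $-\kappa y^2h^2\le-\kappa p^2/324$. So at one of these three points,
$$|\varphi-\log g|\ge\eta:=\kappa p^2/1296,$$
and there $|f-g|\ge y(1-e^{-\eta})$. Summing over the three points and integrating over $x$ gives
$$\int_J|f-g|\ge\frac p{18}(1-e^{-\eta})\ge c_\kappa p^3.\qquad∎$$

*Proof of Theorem 4.* We work on the event $E_n$ of Lemma 1. For a cell $J$ of mass $p$, (8) gives
$$\max\Big\{e(J),\ \sup_J|\hat F-F_n|\Big\}\le C\big(\sqrt{p\lambda_n}+\lambda_n\log n\big).\tag{11}$$
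Notice that $\lambda_n\log n\le C\lambda_n^{3/5}$. By Lemma 6, either $p^3\le C_\kappa\sqrt{p\lambda_n}$ or $p^3\le C_\kappa\lambda_n^{3/5}$. In both cases $p\le C_\kappa\lambda_n^{1/5}$. Inserting this into (11) proves the bound. The Borel–Cantelli lemma gives (2). ∎

### 4.3 Sharpness of the rate

No distribution in the model is closer to the data by more than a constant factor. We include convex densities, which are the subject of Section 5.

**Theorem 5.** *Let $\mathcal C$ be either the class of distribution functions with a log-concave density, or the class of those with a convex decreasing density on $(0,\infty)$. For every $F\in\mathcal C$ there is $c_f>0$ such that*
$$\mathbb P\Big(\inf_{G\in\mathcal C}d_K(G,F_n)\ge c_f\lambda_n^{3/5}\Big)\to1.$$

*Proof.* Put $h=\varepsilon\lambda_n^{1/5}$, where $\varepsilon>0$ is chosen below. In this proof, constants may depend on $f$ but not on $\varepsilon$.

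Fix a nondegenerate compact interval in the interior of the support. There $f$ is Lipschitz and bounded away from zero, and $f'$ has bounded variation. Place $M\ge c/h$ disjoint blocks of length $3h$ in this interval. For a block with thirds $I_1,I_2,I_3$, write
$$\Delta(Q)=Q(I_1)-2Q(I_2)+Q(I_3).$$
Then $|\Delta(P)|$ is at most $h^2$ times the variation of $f'$ on the block. Hence at least $M/2$ blocks satisfy $|\Delta(P)|\le Ch^3$, and we keep only these.

With probability tending to one, the number $N$ of observations in each block is within a factor two of its mean, which is of order $nh$. Condition on these numbers. The counts $B$ in the middle thirds are then independent binomial variables, with success probabilities tending uniformly to $1/3$. The variable $\Delta(P_n)=(N-3B)/n$ has conditional mean at most $Ch^3$ in absolute value, and conditional standard deviation at least $c\sqrt{h/n}$.

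By the de Moivre–Laplace theorem for moderate deviations, the standardized binomial tails at $x=o(N^{1/6})$ are asymptotic to the normal ones, uniformly for success probabilities near $1/3$. At $x=\frac12\sqrt{\log n}$, each tail has probability $n^{-1/8+o(1)}$. There are at least $n^{1/5-o(1)}$ blocks. So, with probability tending to one, for each choice of sign there is a block with
$$\pm\Delta(P_n)\ge c\sqrt{h\lambda_n}-Ch^3.\tag{12}$$

Let $G\in\mathcal C$ have law $Q$, and suppose that $d_K(G,F_n)\le\lambda_n^{3/5}$. In the convex case, $\Delta(Q)\ge0$ on every block.

In the log-concave case, notice that $n^{-1/2}=o(h^2)$. With probability tending to one, all such $G$ therefore satisfy $d_K(G,F)\le h^2$. Then $|Q(I_1)-Q(I_3)|\le Ch^2$ and $Q(I_1)\ge ch$. By (9),
$$\Delta(Q)\le\Big(\sqrt{Q(I_1)}-\sqrt{Q(I_3)}\Big)^2\le Ch^3.$$

In either case, (12) and $|\Delta(P_n)-\Delta(Q)|\le8\,d_K(G,F_n)$ give
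$$8\,d_K(G,F_n)\ge\big(c\sqrt\varepsilon-C\varepsilon^3\big)\lambda_n^{3/5}.$$
The coefficient is positive for small $\varepsilon$. ∎

## 5 Convex densities

In this section $f$ is a convex decreasing density on $(0,\infty)$, and $\hat f$ is the MLE in this class. We allow $f$ to be unbounded and to have unbounded support.

**Theorem 6.** *Suppose that $f''\ge\kappa f^3$ as measures on $(0,\infty)$, for some $\kappa>0$. Then*
$$\mathbb P\big(d_K(\hat F,F_n)>C_\kappa\lambda_n^{3/5}\big)\le3n^{-3}.$$
*In particular, (2) holds.*

The assumption holds, for example, for the exponential density and for the densities $\alpha(1+x)^{-\alpha-1}$ with $\alpha>0$. We again start from the characterization of the estimator.

**Lemma 7** (Groeneboom, Jongbloed and Wellner [11]; see [10, Propositions 1 and 2, and (8)]). *The MLE is piecewise affine with knots $0=t_0<\dots<t_m$, none of which is an observation. It vanishes from $t_m>\max X_i$ on, and $\hat F(t_j)=F_n(t_j)$ for all $j$. If $\hat f+\theta g$ is convex and integrable for some $\theta>0$, then*
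$$\int\frac g{\hat f}\,dP_n\le\int g\,dx.$$

Let $[a,b]$ be a cell, and let $r,s\in[a,b]$. Take $g=(r-x)\hat f$ on $[a,r]$, or $g=x-s$ on $[s,b]$. Continue $g$ linearly to zero on a short interval beyond the knot $a$ (if $a>0$) or $b$, respectively, and by zero elsewhere. The only concave kink of $g$ is at a knot, so Lemma 7 applies. Shrinking the short interval gives
$$\int_a^r(r-x)\,dP_n\le\int_a^r(r-x)\hat f\,dx,\qquad\int_s^b\frac{x-s}{\hat f}\,dP_n\le\int_s^b(x-s)\,dx.\tag{13}$$

The first inequality underlies the one-sided bound of [10]. The difficulty with the second is that $\hat f$ may be very small near $b$. We deal with this by replacing $\hat f$ with $(f+\hat f)/2$.

**Lemma 8.** *On the event $E_n$, every cell $J$ of mass $p=P(J)$ satisfies*
$$\max\Big\{e_{\rm lin}(J),\ \sup_J|\hat F-F_n|\Big\}\le C\big(\sqrt{p\lambda_n}+\lambda_n\big).$$

*Proof.* The function $\delta=f-\hat f$ is convex on $J=[a,b]$. Up to finitely many points, $\{\delta>0\}\cap J$ is a union $[a,r]\cup[s,b]$ with $r\le s$, where $\delta$ is nonincreasing on the first interval and nondecreasing on the second. Let $D$ and $D'$ be the integrals of $\delta$ over these intervals. Since $\hat P(J)=P_n(J)$ and $\hat F(a)=F_n(a)$,
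$$e_{\rm lin}(J)\le\int_J|\delta|=2D+2D'+\mu_n(J),\qquad\sup_J|\hat F-F_n|\le\int_J|\delta|+\|\mu_n\|_{1,J}.$$
By (3), it suffices to show that $D,D'\le C\sqrt{p\lambda_n}$.

The association inequality, (13) and (3) give
$$\frac{r-a}2D\le\int_a^r(r-x)\delta\,dx\le-\int_a^r\mu_n[a,x]\,dx\le C(r-a)\sqrt{p\lambda_n}.$$
This bounds $D$.

Now suppose that $D'>0$. Then $\eta:=f(b)\ge\delta(b)>0$. Let $-\sigma<0$ be the slope of $\hat f$ on $J$, and put
$$\ell=b-s,\qquad t=b-x,\qquad v(t)=\eta+\sigma t.$$
On $[s,b]$ we have $f\ge\eta$ and $f\ge\hat f\ge\sigma t$. Also $f\le\hat f+\delta(b)=v$. Hence
$$v/2\le f\le v.\tag{14}$$
The function $w=2(x-s)/(f+\hat f)$ is Lipschitz and nondecreasing on $[s,b]$, and $w(s)=0$. It satisfies
$$w\le\frac{x-s}{\hat f}\qquad\text{and}\qquad\frac{\ell-t}v\le w\le\frac{4\ell}v.$$
By (13),
$$\int_s^bw\,dP_n\le\int_s^b(x-s)\,dx=\int_s^bw\,(f-\delta/2)\,dx.$$
Using (3) and $P[x,b]\le tv(t)$, we obtain
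$$\frac12\int_s^bw\delta\,dx\le-\int_s^b\mu_n[x,b]\,w'(x)\,dx\le C\sqrt{\lambda_n}\int_s^b\sqrt{tv}\;w'(x)\,dx.$$
Integrate by parts. The boundary terms vanish, and $\frac d{dt}\sqrt{tv}\le v/\sqrt{tv}$. So the last integral is at most $4\ell\int_0^\ell(tv)^{-1/2}dt$.

On the other hand, two applications of the association inequality give
$$\int_s^bw\delta\,dx\ge\frac{D'}\ell\int_0^\ell\frac{\ell-t}v\,dt\ge\frac{D'}2\int_0^\ell\frac{dt}v.$$
With $y=\sigma\ell/\eta$, the two remaining integrals are
$$\int_0^\ell\frac{dt}{\sqrt{tv}}=\frac{2\operatorname{arsinh}\sqrt y}{\sqrt\sigma},\qquad\int_0^\ell\frac{dt}v=\frac{\log(1+y)}\sigma.$$
We have $\operatorname{arsinh}\sqrt y\le C\sqrt{1+1/y}\,\log(1+y)$, since the quotient of the two sides is continuous and has finite limits at $0$ and $\infty$. Therefore
$$D'\le C\sqrt{\lambda_n}\;\ell\sqrt{\sigma(1+1/y)}=C\sqrt{\lambda_n\,\ell\,v(\ell)}.$$
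Finally, $\ell\,v(\ell)\le2\int_0^\ell v\le4p$ by (14). ∎

**Lemma 9.** *If $f''\ge\kappa f^3$, then every compact interval $J\subset[0,\infty)$ satisfies $e_{\rm lin}(J)\ge c_\kappa P(J)^3$.*

*Proof.* Let $p=P(J)$ and $\ell=|J|$. Let $J_1,J_2$ be the left and right halves of $J$, and let $y$ be the value of $f$ at the midpoint. Fix an affine function $g$.

Suppose first that $y\ell\ge p/6$. On $J_1$ we have $f''\ge\kappa y^3$. Integrating second differences with step $h=\ell/6$, as in Lemma 6, gives
$$\int_J|f-g|\ge\tfrac12\kappa y^3h^3\ge\tfrac12\kappa(p/36)^3.$$

Now suppose that $y\ell<p/6$. Every affine function satisfies $\int_{J_1}|g|\le5\int_{J_2}|g|$. Indeed, rescale $J_2$ to $[0,1]$ and write $g=\alpha+\beta(x-\frac12)$. Then $\int_{J_2}|g|\ge\max(|\alpha|,|\beta|/4)$, while $\int_{J_1}|g|\le|\alpha|+|\beta|$. Since $\int_{J_2}f\le y\ell/2$, the triangle inequality gives
$$p\le5\int_J|f-g|+3y\ell.$$
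Hence $\int_J|f-g|\ge p/10\ge p^3/10$. ∎

*Proof of Theorem 6.* On $E_n$, Lemmas 8 and 9 show that the mass $p$ of any cell satisfies $p^3\le C_\kappa(\sqrt{p\lambda_n}+\lambda_n)$. Hence $p\le C_\kappa\lambda_n^{1/5}$. Applying Lemma 8 once more gives $|\hat F-F_n|\le C_\kappa\lambda_n^{3/5}$ on every cell. Outside the cells, the two distribution functions coincide. The Borel–Cantelli lemma gives (2). ∎
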